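# On the validity of the Vlasov–Schrödinger–Poisson system as a semi-classical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Vlasov–Schrödinger–Poisson subband model from the three-dimensional Hartree equation, with the self-consistent potential acting on the subbands at leading order. Convergence holds in trace norm, at rate $\epsilon$, for well-prepared data of any size with any finite number of subbands. It lasts as long as the limit solution is smooth, has ordered densities, and has no population inversion at critical points of the subband gaps. Inversions elsewhere are allowed. We also show that the limit is false without a condition of this last kind. For homogeneous states, apart from borderline and resonant cases, validity is decided by the order of the Radon transforms of the distributions. If they cross, a perturbation of size $O(\epsilon^\infty)$ changes the distributions by an amount of order one at any prescribed time. The key tool is a velocity translation lemma (Lemma 4.3), which makes an indefinite energy coercive along the flow.

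## 1. Introduction

### 1.1. Model description

In a two-dimensional electron gas, motion across the layer is quantized, while motion along it is nearly classical. Subband models assign one kinetic distribution to each transverse level. This paper asks whether the basic collisionless subband model is a correct limit of quantum mechanics when the electrons interact.

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, $\Omega=\mathbb T^2\times(0,1)$ and $x=(y,z)$. Let $G=(-\Delta)^{-1}$, and impose Dirichlet conditions at $z=0,1$ on all functions on $\Omega$ that are acted on by $\Delta$ or $\partial_z^2$. We fix a real external potential $V\in C^\infty([0,T]\times\overline\Omega)$ and put $p=-i\epsilon\nabla_y$. The quantum model is the Hartree equation for a density matrix $\gamma\ge0$ on $L^2(\Omega)$:
$$
i\epsilon\partial_t\gamma=\big[\tfrac12|p|^2-\tfrac12\partial_z^2+V+U^\epsilon,\gamma\big],\qquad U^\epsilon=G\rho_\gamma,\qquad \rho_\gamma(x)=(2\pi\epsilon)^2\gamma(x,x).\tag{1.1}
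$$
Its formal limit as $\epsilon\to0$ is the Vlasov–Schrödinger–Poisson system
$$
\begin{cases}
\partial_tf_j+v\cdot\nabla_yf_j-\nabla_y\lambda_j\cdot\nabla_vf_j=0,\\
h\chi_j=\lambda_j\chi_j,\qquad h(t,y)=-\frac12\partial_z^2+V+U,\\
U=G\big(\sum_j\rho_j\chi_j^2\big),\qquad \rho_j=\int f_j\,dv.
\end{cases}\tag{1.2}
$$
Here $\lambda_1<\lambda_2<\cdots$ are the eigenvalues of $h(t,y)$ on $L^2(0,1)$. The eigenfunctions $\chi_j$ are real and normalized, with $\partial_z\chi_j|_{z=0}>0$.

Ben Abdallah and Méhats [2] constructed weak solutions of (1.2) in bounded domains when the higher subbands are small. They also showed that the Schrödinger–Poisson part is uniquely solvable when the densities $\rho_j$ are ordered. Classical solutions of a one-subband version are obtained in [5]. Hong and Jin [11] constructed free energy minimizers and proved their conditional stability.

The justification of the model in [3] concerns the linear equation, where the potential is given; see [14] for the general linear theory. In the nonlinear result [4], the confinement dominates the interaction and the transport remains quantum. The Hartree-to-Vlasov limit without confinement [6, 12, 13] has no fast degrees of freedom. The nonlinear adiabatic theorems [1, 7, 8, 16] follow a single bound state, with no kinetic transport. We know of no published derivation of (1.2) from (1.1).

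### 1.2. Statement of the main results

**Definition 1.1** (Regular solution). A solution of (1.2) is *regular with $J$ subbands* if $U\in C^\infty([0,T]\times\overline\Omega)$, $f_j=0$ for $j>J$, and $f_j=a_j^2$ with real $a_j\in C_c^\infty([0,T]\times\mathbb T^2\times\mathbb R^2)$ for $j\le J$.

In this case $\lambda_j$ and $\chi_j$ are smooth, and $a_j$ solves the same Vlasov equation as $f_j$.

**Assumption 1.2.** For all $j<k\le J$ and all $(t,y,v)\in\operatorname{supp}f_k$:

1. (Ordered densities) $\rho_k(t,y)<\rho_j(t,y)$.
2. (No inversion at critical points) If $f_k(t,y,v)\ge f_j(t,y,v)$, then $\nabla_y(\lambda_k-\lambda_j)(t,y)\ne0$.

Let $\operatorname{Op}$ denote the semi-classical Weyl quantization in $(y,v)$. A symbol that also depends on $z$ gives an operator from $L^2(\mathbb T^2)$ to $L^2(\Omega)$. With the isometries $\mathcal I_j\psi=\chi_j(t,y,z)\psi(y)$, the quantum state attached to a regular solution is
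$$
\Gamma_f(t)=\sum_{j\le J}\mathcal I_j\operatorname{Op}(f_j)\mathcal I_j^*.
$$
We measure errors in the trace norm with energy weights,
$$
\|\gamma\|_{\mathcal T}=(2\pi\epsilon)^2\operatorname{tr}|\Lambda\gamma\Lambda|,\qquad \Lambda=(1+|p|^2-\partial_z^2)^{1/2}.
$$
For fixed $\epsilon$, equation (1.1) is globally well posed in this norm, by contraction and the energy bound.

To define prepared data, let $R_j$ be the inverse of $h-\lambda_j$ on $\chi_j^\perp$, extended by $R_j\chi_j=0$. Set
$$
\mathcal D_j=\partial_t+v\cdot\nabla_y-\tfrac12\nabla_y(V+U+\lambda_j)\cdot\nabla_v,
$$
$$
K_j^{\rm in}=\operatorname{Op}\big(a_j\chi_j+i\epsilon R_j\mathcal D_j(a_j\chi_j)\big)\big|_{t=0},\qquad \Gamma^\epsilon_0=\sum_{j\le J}K_j^{\rm in}(K_j^{\rm in})^*.
$$

**Theorem 1.3** (Validity of the subband model). *Let a regular solution of (1.2) on $[0,T]$ satisfy Assumption 1.2. Let $\gamma^\epsilon\ge0$ solve (1.1) with $\|\gamma^\epsilon(0)-\Gamma_0^\epsilon\|_{\mathcal T}\le C_0\epsilon^4$. Then, for small $\epsilon$,*
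$$
\sup_{[0,T]}\|\gamma^\epsilon-\Gamma_f\|_{\mathcal T}\le C\epsilon,\qquad \sup_{[0,T]}\|U^\epsilon-U\|_{H^2(\Omega)}\le C\epsilon^2 .
$$

**Remark 1.4.** (i) No smallness is assumed, and Assumption 1.2 is empty when $J=1$. It also holds for smooth steady states of the form found in [11], namely $f_j=F(\mu-\frac12|v|^2-\lambda_j)$, if $F$ vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$.

(ii) Away from critical points of the gaps, the distributions may be inverted arbitrarily, and may even have disjoint supports. For examples, choose any smooth total potential $q$, transport any smooth data by the resulting Vlasov equations, and set $V=q-U$. If Assumption 1.2 holds at $t=0$, it persists for some time by compactness.

Our second result concerns *homogeneous states*: regular solutions with $V=V(z)$, $U=U(z)$ and $f_j=f_j(v)$. Their gaps are constant, and
$$
\Gamma_f=\Gamma_0^\epsilon=\sum_j f_j(p)P_j,\qquad P_j=|\chi_j\rangle\langle\chi_j|.
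$$
For a line $L\subset\mathbb R^2$, write $\mathscr Rf(L)=\int_Lf$.

**Theorem 1.5** (Criterion for homogeneous states). *Consider a homogeneous state with $\rho_1\ge\dots\ge\rho_J$.*

1. *(Validity) Suppose that for some $c>0$ we have $\mathscr Rf_k\le(1-c)\mathscr Rf_j$ on all lines, for all $j<k\le J$. Then the conclusion of Theorem 1.3 holds for every $T$.*

2. *(Failure) Suppose that $\mathscr Rf_{j_+}>\mathscr Rf_{j_-}$ on some line, for some $j_-<j_+$. Assume the following non-resonance condition:*

   **(N)** *If $(j,k)\neq(j_-,j_+)$, $j\le J$, and $\lambda_k-\lambda_j=l(\lambda_{j_+}-\lambda_{j_-})$ for an integer $l\geq1$, then $l\ge3$ and $f_j\ge f_k$.*

   *Then there are $c>0$ and $\varphi\in C_c^\infty(\mathbb R^2)$ with the following property. For any times $t_\epsilon>0$, there are solutions $\gamma^\epsilon\geq0$ of (1.1) such that*
$$
\|\gamma^\epsilon(0)-\Gamma_0^\epsilon\|_{\mathcal T}\le Ce^{-ct_\epsilon\epsilon^{-1/3}}+O(\epsilon^\infty),
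$$
$$
\limsup_{\epsilon\to0}\ \epsilon^2\operatorname{tr}\big(\varphi(p)P_{j_+}\gamma^\epsilon(t_\epsilon)\big)<\int\varphi f_{j_+}\,dv .
$$

**Remark 1.6.** Part (2) shows that Assumption 1.2(2) cannot be dropped, even for small data. Take $V=0$, $J=2$ and small mass. Then $\lambda_k$ is close to $\pi^2k^2/2$, and (N) holds because $k^2-4\notin\{3,6\}$. An arbitrarily small $f_2$ destroys the limit as soon as its support leaves the convex hull of $\operatorname{supp}f_1$. Data satisfying the hypothesis on $\gamma^\epsilon(0)$ in Theorem 1.3 then fail already at time $C\epsilon^{1/3}|\log\epsilon|$.

Instabilities of intersubband plasmons under non-equilibrium populations have been discussed in physics [17]. The dichotomy above is analogous to the role of the Penrose condition in the quasineutral limit [9, 10].

**Remark 1.7** (Scope). We work in a periodic layer between grounded plates, and do not treat the lateral boundaries of [2, 11]. Ill-prepared data are not covered. Neither are inversions at isolated critical points of a gap, nor the borderline and resonant cases of Theorem 1.5.

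### 1.3. Idea of the proof

**Remark 1.8** (Difficulties).

1. Coherences between subbands oscillate at frequency $1/\epsilon$, and the self-consistent field couples them at the same order. A direct Gronwall estimate loses a factor $e^{C/\epsilon}$.
2. The coercivity lemma of [11] rests on the pointwise order $f_1\ge f_2\ge\cdots$. The dynamics need not preserve this order, since different subbands feel different forces. Without it the energy is indefinite: upward transitions (absorption) count positively, and downward transitions (emission) count negatively.
3. A field with wave number $\xi$ has coupling strength $|\xi|^{-2}$ and Doppler width $\epsilon|\xi|$. When $|\xi|\sim\epsilon^{-1/3}$ it can single out the inverted velocities. This causes the failure in Theorem 1.5.

The proof of Theorem 1.3 has three steps.

*Step 1.* We factorize $\gamma$ and derive a system for the error in Hilbert–Schmidt norm. The use of square roots is borrowed from [6], and the approximate solution is a space-adiabatic expansion as in [14].

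*Step 2.* We show that absorption dominates emission. If $\nabla_y(\lambda_k-\lambda_j)\ne0$, the relative momentum of a particle–hole pair is monotone in time. This yields a constant of motion that generates velocity translations, up to an error with two derivatives on the field. The Poisson equation gains exactly these two derivatives. Transition rates therefore depend only on $\rho_j$ and $\rho_k$.

*Step 3.* We show that the indefinite energy is almost conserved. By Step 2 it is coercive on solutions.

For Theorem 1.5(2), we construct an exact unstable solution as a convergent series. Conservation of momentum prevents the mean field from detuning the instability.

### 1.4. Organization of the paper

Section 2 collects basic inequalities. Sections 3–5 carry out the three steps. Section 6 constructs the unstable solutions, and Section 7 proves the main results.

## 2. Basic inequalities for density matrices

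Throughout, $\epsilon$ is small and implicit constants are independent of it. We use the standard Weyl calculus for periodic symbols [18, Chapters 4–5]: the composition formula, $L^2$-boundedness, the bound $\|\operatorname{Op}(c)\|_{\rm op}\le\sup|c|+o(1)$, and the sharp Gårding inequality.

For Hilbert–Schmidt operators, let $\langle X,Y\rangle=(2\pi\epsilon)^2\operatorname{tr}X^*Y$, with norm $\|X\|$. Thus $\|X\|^2=\int\rho_{XX^*}$. For $X:L^2(\mathbb T^2)\to L^2(\Omega)$, define the energy norm
$$
\|X\|_E=\|\Lambda X\|+\|X|p|\|.
$$
The letter $\mathsf B$ stands for any operator $\operatorname{Op}(s)$ whose symbol is smooth and Schwartz in $v$, with seminorms bounded uniformly in $\epsilon$ and $t$. If $s$ depends on $z$, it is required to vanish at $z=0,1$.

**Lemma 2.1.** *Let $u$ be a function on $\Omega$ and $\psi$ a function on $\mathbb T^2$. Then*
$$
\rho_{\mathsf B\mathsf B^*}\lesssim1,\qquad\|u\mathsf B\|\lesssim\|u\|_{L^2},\qquad\|[\psi,\mathsf B]\|\lesssim\epsilon\|\psi\|_{H^1},\tag{2.1}
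$$
$$
\|u\mathsf B\|_E\lesssim\|u\|_{H^1},\qquad\|[\psi,\mathsf B]\|_E\lesssim\epsilon\|\psi\|_{H^1},\tag{2.2}
$$
$$
\|\rho_{XX^*}\|_{L^{6/5}}\lesssim\epsilon^{-1/3}\|\Lambda X\|^2,\qquad\|\rho_{XX^*}\|_{L^2}\lesssim\epsilon^{-1}\|\Lambda X\|^2,\tag{2.3}
$$
$$
\|\Lambda uX\|\lesssim\epsilon^{-2/3}\|u\|_{H^2}\|\Lambda X\|,\qquad\|X\psi\|_E\lesssim\epsilon^{-2/3}\|\psi\|_{H^2}\|X\|_E.\tag{2.4}
$$
*The bounds (2.1) also hold for $z$-independent symbols, with $u$ a function on $\mathbb T^2$.*

*Proof.* The kernel of $\mathsf B$ is $O\big(\epsilon^{-2}\langle\operatorname{dist}(y,y')/\epsilon\rangle^{-N}\big)$ for every $N$. Together with $\|\psi(\cdot+r)-\psi\|_{L^2}\le|r|\|\nabla\psi\|_{L^2}$, this gives (2.1). Since $p\mathsf B$, $\mathsf Bp$ and $\partial_z\mathsf B$ obey the same kernel bound, (2.2) follows.

The anisotropic Sobolev inequality gives $\|\rho_{XX^*}^{1/2}\|_{L^6}\lesssim\epsilon^{-2/3}\|\Lambda X\|$. Interpolation with $L^2$ proves (2.3). The embedding $H^2\subset L^\infty\cap W^{1,3}$ proves the first bound in (2.4). The second is proved in the same way in the variable $y'$. ∎

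We will often use Duhamel's inequality. If $\mathcal L(t)$ is self-adjoint and generates a unitary flow, then
$$
i\epsilon\partial_tY=\mathcal LY+\epsilon F\quad\Longrightarrow\quad\|Y(t)\|\le\|Y(t_1)\|+\int_{t_1}^t\|F\|.\tag{2.5}
$$

## 3. First step: reduction to a linear system

Fix a regular solution and put
$$
H=\tfrac12|p|^2+h,\qquad H_j=\tfrac12|p|^2+\lambda_j,\qquad\mathcal L_jX=HX-XH_j,\qquad A_j=\operatorname{Op}(a_j).
$$
For a function $u$ on $\Omega$, let $u_{kj}(t,y)=\int_0^1u\chi_k\chi_j\,dz$. Sums over $j$ run from $1$ to $J$.

**Proposition 3.1** (Error system). *Let $\gamma\geq 0$ solve (1.1) with $\|\gamma(0)-\Gamma_0^\epsilon\|_{\mathcal T}\le C_0\epsilon^4$, and let $K_j$ and $\varrho$ be as in Lemma 3.2 below. Then*
$$
\gamma=\sum_j(K_j+X_j)(K_j+X_j)^*+X_0X_0^*,
$$
*where the continuous function*
$$
m(t)=\epsilon^2+\|\Lambda X_0\|+\sum_j\|X_j\|_E
$$
*satisfies $m(0)\lesssim\epsilon^2$. Moreover,*
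$$
i\epsilon\partial_tX_j=\mathcal L_jX_j+(w-w_{jj})K_j+\epsilon F_j,\qquad i\epsilon\partial_tX_0=HX_0+\epsilon F_0,\tag{3.1}
$$
$$
w=G\Big(2\operatorname{Re}\sum_j\rho_{X_jK_j^*}+\epsilon^2\varrho\Big).\tag{3.2}
$$
*Whenever $m(t)\le\epsilon^{5/3}$, we have*
$$
\|F_j\|_E+\|\Lambda F_0\|+\|w\|_{H^2}+\|U^\epsilon-U\|_{H^2}\lesssim m.\tag{3.3}
$$

### 3.1. Approximate solution

**Lemma 3.2.** *There are operators $K_j=\mathcal I_jA_j+\epsilon\mathsf B$, with symbols compactly supported in $v$, such that*
$$
\partial_tK_j=\mathsf B,\qquad K_j(0)=K_j^{\rm in}+\epsilon^2\mathsf B,\qquad i\epsilon\partial_tK_j-\mathcal L_jK_j=\epsilon^3\mathsf B,
$$
$$
\sum_j\rho_{K_jK_j^*}=\sum_j\rho_j\chi_j^2+\epsilon^2\varrho,\qquad|\varrho|+|\partial_t\varrho|\lesssim1.
$$

*Proof.* Let $\mathcal Q_j=\frac18\nabla_y^2(V+U-\lambda_j):\nabla_v^2$. For a smooth symbol $\alpha$, compactly supported in $v$ and vanishing at $z=0,1$, the composition formula gives
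$$
(i\epsilon\partial_t-\mathcal L_j)\operatorname{Op}(\alpha)=\operatorname{Op}\big(i\epsilon\mathcal D_j\alpha-(h-\lambda_j)\alpha+\epsilon^2\mathcal Q_j\alpha\big)+\epsilon^3\mathsf B.
$$
We take $K_j=\operatorname{Op}(\alpha)$ with $\alpha=\alpha^0+i\epsilon\alpha^1+\epsilon^2\alpha^2$, where $\alpha^0=a_j\chi_j$ and $\alpha^1,\alpha^2$ are real. We need
$$
(h-\lambda_j)\alpha^1=\mathcal D_j\alpha^0,\qquad(h-\lambda_j)\alpha^2=\mathcal Q_j\alpha^0-\mathcal D_j\alpha^1.
$$
For a scalar $b(t,y,v)$, normalization of $\chi_j$ and the Feynman–Hellmann formula give
$$
\int_0^1\chi_j\mathcal D_j(b\chi_j)\,dz=(\partial_t+v\cdot\nabla_y-\nabla\lambda_j\cdot\nabla_v)b.
$$
The first equation is therefore solvable, and $\alpha^1=R_j\mathcal D_j\alpha^0+b_j\chi_j$ solves it for any $b_j$. The second is solvable if
$$
(\partial_t+v\cdot\nabla_y-\nabla\lambda_j\cdot\nabla_v)b_j=\int_0^1\chi_j\big(\mathcal Q_j\alpha^0-\mathcal D_jR_j\mathcal D_j\alpha^0\big)\,dz.
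$$
We solve this with $b_j(0)=0$ and put $\alpha^2=R_j(\mathcal Q_j\alpha^0-\mathcal D_j\alpha^1)$.

For fixed $z$, the symbol of $\operatorname{Op}(\alpha)\operatorname{Op}(\alpha)^*$ is $(\alpha^0)^2+O(\epsilon^2)$. The first-order term vanishes because $\alpha^0,\alpha^1$ are real and $\{\alpha^0,\alpha^0\}=0$. Finally, $\rho_{\operatorname{Op}(s)}=\int s\,dv+O(\epsilon^\infty)$. This proves the formula for the density, and the same expansion applies to its time derivative. ∎

### 3.2. Factorization of the initial data

**Lemma 3.3.** *One can write $\gamma(0)=\sum_{j=0}^J\tilde K_j\tilde K_j^*$ with $\|\Lambda\tilde K_0\|\lesssim\epsilon^2$ and $\|\tilde K_j-K_j(0)\|_E\lesssim\epsilon^2$ for $j\geq1$.*

*Proof.* Let $\mathbf K=(K_1^{\rm in},\dots,K_J^{\rm in})$, $S_0=(\Lambda\Gamma_0^\epsilon\Lambda)^{1/2}$ and $S=(\Lambda\gamma(0)\Lambda)^{1/2}$. The Powers–Størmer inequality [15] states that $\operatorname{tr}(S-S_0)^2\le\operatorname{tr}|S^2-S_0^2|$. Hence $\|S-S_0\|\lesssim\epsilon^2$.

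By polar decomposition, $\Lambda\mathbf K=S_0\mathcal V$ for a partial isometry $\mathcal V$. Let $\Pi=1_{|p|\le R}$, with $R$ fixed and so large that $\|K_j^{\rm in}(1-\Pi)\|_E=O(\epsilon^\infty)$. Set
$$
(\tilde K_1,\dots,\tilde K_J)=\Lambda^{-1}S\mathcal V\Pi,\qquad\tilde K_0=\Lambda^{-1}S(1-\mathcal V\Pi\mathcal V^*)^{1/2}.
$$
This factorizes $\gamma(0)$, and the bound for $j\ge1$ follows from the bound on $S-S_0$. For $j=0$, use in addition
$$
\|S_0(1-\mathcal V\Pi\mathcal V^*)^{1/2}\|^2=\|\Lambda\mathbf K\|^2-\|\Lambda\mathbf K\Pi\|^2=O(\epsilon^\infty).\qquad∎
$$

### 3.3. Proof of Proposition 3.1

Let $u=U^\epsilon-U$. Evolve the factors of Lemma 3.3 by the linear equations
$$
i\epsilon\partial_t\tilde K_j=(H+u)\tilde K_j-\tilde K_j(H_j+u_{jj}),\qquad i\epsilon\partial_t\tilde K_0=(H+u)\tilde K_0.
$$
The evolution on the right is unitary, so $\gamma=\sum_{j=0}^J\tilde K_j\tilde K_j^*$ at all times.

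Put $X_j=\tilde K_j-K_j$ and $X_0=\tilde K_0$. Then $u=w+u'$ with $u'=G\sum_{j=0}^J\rho_{X_jX_j^*}$. Equation (3.1) holds with $\epsilon F_0=uX_0$ and
$$
\epsilon F_j=[w_{jj},K_j]+(u'K_j-K_ju'_{jj})+(uX_j-X_ju_{jj})+\epsilon^3\mathsf B.
$$
Since $|\rho_{X_jK_j^*}|\lesssim\rho_{X_jX_j^*}^{1/2}$, we have $\|w\|_{H^2}\lesssim m$. By (2.3),
$$
\|u'\|_{H^1}\lesssim\epsilon^{-1/3}m^2,\qquad \|u'\|_{H^2}\lesssim\epsilon^{-1}m^2.
$$
If $m\le\epsilon^{5/3}$, it follows that $\|u\|_{H^2}\lesssim m$. Then (2.2) and (2.4) give
$$
\|F_j\|_E+\|\Lambda F_0\|\lesssim m+\epsilon^{-4/3}m^2+\epsilon^{-5/3}m^2\lesssim m.\qquad∎
$$

## 4. Second step: absorption dominates emission

Fix $j<k\le J$ and let $\omega=\lambda_k-\lambda_j>0$. Fix also $t_1\in[0,T)$ and $\phi\in L^1([t_1,T];H^2(\mathbb T^2))$. For a smooth symbol $b(t,y,v)$, compactly supported in $v$, let $Y[b]$ solve
$$
i\epsilon\partial_tY=H_kY-YH_j+\phi\operatorname{Op}(b),\qquad Y(t_1)=0.
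$$
Define
$$
\mathcal W(t)=\int_{t_1}^t\|\phi\|_{H^2},\qquad\mathcal S(t)=\mathcal W(t)+\int_{t_1}^t\big(\|Y[a_j]\|+\|Y[a_k]\|\big).
$$
By (2.1) and (2.5),
$$
\|Y[b]\|\lesssim\epsilon^{-1}\int_{t_1}^t\|\phi\|_{L^2}\le \epsilon^{-1}\mathcal W.\tag{4.1}
$$
The point of this section is that the errors below contain no factor $\epsilon^{-1}$.

**Proposition 4.1** (Comparison). *Suppose that Assumption 1.2 or the hypothesis of Theorem 1.5(1) holds. There are $c,\delta,C>0$, independent of $\epsilon$, $t_1$ and $\phi$, such that*
$$
\|Y[a_k]\sqrt\omega\|\le(1-c)\|Y[a_j]\sqrt\omega\|+C\mathcal S\qquad\text{for }t_1\le t\le \min(t_1+\delta,T).\tag{4.2}
$$

### 4.1. Cut-offs

**Lemma 4.2.** *Let $c(t,y,v)$ be smooth, and either compactly supported in $v$ or independent of $v$. Then*
$$
\|Y[bc]-Y[b]\operatorname{Op}(c)\|\lesssim\mathcal W+\int_{t_1}^t\|Y[b]\|.
$$

*Proof.* In the first case, $i\epsilon\operatorname{Op}(\partial_tc)$ and $[H_j,\operatorname{Op}(c)]$ have operator norm $O(\epsilon)$, and $\operatorname{Op}(b)\operatorname{Op}(c)=\operatorname{Op}(bc)+\epsilon\mathsf B$. Apply (2.5) to the difference.

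In the second case, take $\theta(v)\in C_c^\infty$ equal to $1$ on the support of $b$. Apply the first case to $\theta$ and to $\theta c$. Then use $\|\theta(p)c-\operatorname{Op}(\theta c)\|_{\rm op}\lesssim\epsilon$ and (4.1). ∎

### 4.2. Invariance under velocity translations

We extend $\lambda_j$ and $\lambda_k$ smoothly beyond $[0,T]$.

**Lemma 4.3** (Velocity translation). *Let $D\subset\mathbb T^2$ be a small disc, $e$ a unit vector and $R>0$. Suppose that*
$$
e\cdot\big(\nabla\lambda_k(t_0,y)-\nabla\lambda_j(t_0,y')\big)>0\qquad\text{for }y,y'\in\overline{2D}.\tag{4.3}
$$
*Then $t_0$ has a neighborhood $I$ with the following property. Let $b_s=b(t,y,v+s\nu)$ be supported in a compact subset of $D\times\{|v|<R\}$ for $0\le s\le1$. Then*
$$
\big|\,\|Y[b_1]\|-\|Y[b_0]\|\,\big|\lesssim\mathcal W\qquad\text{for }t_1,t\in I .
$$
*The constant is uniform for bounded families of such symbols supported in a fixed compact set.*

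*Proof.* Since $\partial_sY[b_s]=Y[\nu\cdot\nabla_vb_s]$, it suffices to prove
$$
\big|\operatorname{Re}\langle Y[b],Y[\partial_{v_1}b]\rangle\big|\lesssim\|Y[b]\|\,\mathcal W.\tag{4.4}
$$
The variable $v_2$ is treated in the same way.

**Step 1 (A constant of motion).** Identify an operator with its kernel $Y(y,y')$, and let $v$ and $-v'$ be the variables dual to $y$ and $y'$. Right multiplication by $\operatorname{Op}(c)$ is then the Weyl operator on $L^2(\mathbb T^4)$ with symbol $c(y',v')$. The map $\mathcal L:Y\mapsto H_kY-YH_j$ is also a Weyl operator. Its Hamiltonian flow $\Phi_{t,s}$ is
$$
\dot y=v,\quad\dot v=-\nabla\lambda_k(t,y),\qquad\dot y'=v',\quad\dot v'=-\nabla\lambda_j(t,y').
$$
Let $\Delta=\{y=y',\,v=v'\}$ and $\Sigma=\{e\cdot(v-v')=0\}\supset\Delta$. For an open interval $I^+\ni t_0$, set
$$
\mathcal P=\big\{(s,Z)\in I^+\times\Sigma:\ y,y'\in\tfrac32D,\ |v|,|v'|<R+1\big\}.
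$$
If $I^+$ is short, trajectories issued from $\mathcal P$ keep $y,y'\in2D$ during $I^+$. By (4.3), the derivative of $e\cdot(v-v')$ along them is strictly negative. They therefore cross $\Sigma$ once, and transversally. Consequently $(t,s,Z)\mapsto(t,\Phi_{t,s}Z)$ is a diffeomorphism from $I^+\times\mathcal P$ onto an open set.

Take $I\Subset I^+$. Choose a real $\varsigma\in C_c^\infty(\mathcal P)$ equal to $1$ near the set $\{s\in\overline I,\ Z\in\Delta,\ y\in\overline D,\ |v|\le R\}$. Define
$$
g(t,\Phi_{t,s}Z)=\varsigma(s,Z)\sin(y_1-y_1')\qquad\text{for }(s,Z)=(s,y,v,y',v')\in\mathcal P,
$$
and $g=0$ elsewhere. Then $g$ is real, smooth, compactly supported in phase space, and constant along the flow. The Weyl calculus gives
$$
\big\|i\epsilon\operatorname{Op}(\partial_tg)-[\mathcal L,\operatorname{Op}(g)]\big\|_{\rm op}\lesssim\epsilon^3.\tag{4.5}
$$

Let $d=g-\sin(y_1-y_1')$. Where $\varsigma=1$, the function $d$ vanishes on $\Sigma$. Its derivative along the flow is $-(v_1-v_1')\cos(y_1-y_1')$, which vanishes on $\Delta$. Since the flow is transverse to $\Sigma$, $d$ vanishes *to second order* on $\Delta\cap\{y'\in D,\,|v'|<R\}$ for $t\in I$.

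**Step 2 (Action on the source).** We claim that
$$
\big\|\operatorname{Op}(d)\big(\phi\operatorname{Op}(b)\big)\big\|\lesssim\epsilon^2\|\phi\|_{H^2}.\tag{4.6}
$$
Let $\theta,\theta'\in C_c^\infty(D\times\{|v|<R\})$, with $\theta'=1$ near $\operatorname{supp}b$ and $\theta=1$ near $\operatorname{supp}\theta'$. Then
$$
\operatorname{Op}(b)=\operatorname{Op}(b)\operatorname{Op}(\theta')+\epsilon^N\mathsf B\quad\text{for every }N.
$$
By disjointness of supports, we may therefore replace $d$ by $\tilde d=d\,\theta(y',v')$ in (4.6).

The symbol $\tilde d$ vanishes to second order on all of $\Delta$. Consider the four functions $v_a-v_a'$ and $e^{i(y_a-y_a')}-1$, for $a=1,2$, and call them $\sigma_\mu$. Their common zero set is $\Delta$, and Taylor's formula gives
$$
\tilde d=\sum c_{\mu\mu'}\sigma_\mu\sigma_{\mu'}.
$$
The coefficients and all their derivatives are $O(\langle v-v'\rangle^{-2})$; away from $\Delta$ one can take $c_{\mu\mu'}=\tilde d\,\bar\sigma_\mu\bar\sigma_{\mu'}/|\sigma|^4$. The operators $\hat\sigma_\mu=\operatorname{Op}(\sigma_\mu)$ commute with one another. The composition formula thus gives
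$$
\operatorname{Op}(\tilde d)=\sum C_{\mu\mu'}\hat\sigma_\mu\hat\sigma_{\mu'}+\epsilon\sum C_\mu\hat\sigma_\mu+\epsilon^2C_*,
$$
where all the operators $C$ are uniformly bounded.

The action of the $\hat\sigma_\mu$ on sources is explicit:
$$
[p_a,\phi\operatorname{Op}(b)]=-i\epsilon\big(\partial_a\phi\operatorname{Op}(b)+\phi\operatorname{Op}(\partial_{y_a}b)\big),\qquad e^{iy_a}\operatorname{Op}(b)e^{-iy_a}=\operatorname{Op}\big(b(v-\epsilon e_a)\big),
$$
where $e_1,e_2$ is the standard basis. Each $\hat\sigma_\mu$ gains a factor $\epsilon$ and costs at most one derivative of $\phi$. With (2.1), this proves (4.6).

The second identity also gives $\sin(y_1-y_1')\operatorname{Op}(b)=i\epsilon\operatorname{Op}(\partial_{v_1}b)+\epsilon^3\mathsf B$. Hence
$$
\big\|\operatorname{Op}(g)\big(\phi\operatorname{Op}(b)\big)-i\epsilon\phi\operatorname{Op}(\partial_{v_1}b)\big\|\lesssim\epsilon^2\|\phi\|_{H^2}.\tag{4.7}
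$$

**Step 3 (Conclusion).** By (4.5), (4.7), (2.5) and (4.1),
$$
\big\|\operatorname{Op}(g)Y[b]-i\epsilon Y[\partial_{v_1}b]\big\|\lesssim\int_{t_1}^t\big(\epsilon^2\|Y[b]\|+\epsilon\|\phi\|_{H^2}\big)\lesssim\epsilon\mathcal W.
$$
Since $\operatorname{Op}(g)$ is self-adjoint, $\langle Y[b],\operatorname{Op}(g)Y[b]\rangle$ is real. Taking imaginary parts and dividing by $\epsilon$ proves (4.4). ∎

### 4.3. Proof of Proposition 4.1 under Assumption 1.2

Each point $(t_0,y_0)$ has a neighborhood $I\times D$ of one of the following two types.

- **(O)** On $I\times D\times\mathbb R^2$ we have $a_k=ca_j$, with $c\in C_c^\infty$ and $\sup|c|<1$.
- **(D)** On $I\times D$ we have $\rho_k\le\rho^-<\rho^+\le\rho_j$ for constants $\rho^\pm$, and Lemma 4.3 applies with a prescribed large $R$.

Indeed, suppose that $f_k<f_j$ at every point of $\operatorname{supp}f_k$ lying over $(t_0,y_0)$. Then (O) holds by compactness, with $c$ a cut-off of $a_k/a_j$. Otherwise Assumption 1.2 gives $\rho_k<\rho_j$ and $\nabla\omega\neq0$ at $(t_0,y_0)$, and (D) holds.

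For fixed $t_0$, take a finite partition $\sum\vartheta(y)^2=1$ subordinate to such discs, with a common interval $I$. Finitely many such intervals cover $[0,T]$, and this determines $\delta$. For $a\in\{a_j,a_k\}$,
$$
\|Y[a]\sqrt\omega\|^2=\sum_\vartheta\|Y[a]\sqrt\omega\,\vartheta\|^2 .
$$
By Lemma 4.2, it suffices to prove for each $\psi=\sqrt\omega\,\vartheta$ that
$$
\|Y[\psi a_k]\|\le(1-c_0)\|Y[\psi a_j]\|+C\mathcal S\tag{4.8}
$$
with some $c_0>0$. The same lemma shows that $\int_{t_1}^t\|Y[\psi a]\|\lesssim\mathcal S$.

In case (O), we have $Y[\psi a_k]=Y[\psi a_j]\operatorname{Op}(c)+O(\mathcal S)$, and (4.8) follows.

In case (D), fix a real $\beta\in C_c^\infty(\mathbb R^2)$ with $\int\beta^2=1$. Put
$$
Z=Y[\psi\beta],\qquad \mathcal S'=\mathcal S+\int_{t_1}^t\|Z\|.
$$
Let $\theta_0(v)$ be a cut-off equal to $1$ on the velocity supports of $a_j$ and $a_k$. Let $\theta\in C_c^\infty(D\times\mathbb R^2)$ be real and equal to $1$ on $\operatorname{supp}\vartheta\beta$. For $a\in\{a_j,a_k\}$, set $c_\nu=\theta\,a(t,y,v+\nu)$.

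Apply Lemma 4.2, then Lemma 4.3, then Lemma 4.2 again. Uniformly for bounded $\nu$,
$$
\begin{aligned}
\|Y[\psi a]\,\theta_0(p)\beta(p-\nu)\|&=\|Y[\psi a\,\beta(\cdot-\nu)]\|+O(\mathcal S')\\
&=\|Y[\psi\beta\,a(\cdot+\nu)]\|+O(\mathcal S')\\
&=\|Z\operatorname{Op}(c_\nu)\|+O(\mathcal S').
\end{aligned}
$$
The first and last norms vanish for $\nu$ outside a fixed ball. We take $L^2(d\nu)$ norms and use $\int\beta(p-\nu)^2d\nu=1$, together with $Y[\psi a]\theta_0(p)=Y[\psi a]+O(\mathcal S)$. This gives
$$
\|Y[\psi a]\|=\Big\langle Z,\,Z\int\operatorname{Op}(c_\nu)^2d\nu\Big\rangle^{1/2}+O(\mathcal S').
$$
In operator norm,
$$
\int\operatorname{Op}(c_\nu)^2d\nu=\operatorname{Op}\Big(\theta^2\int a^2dv\Big)+O(\epsilon).
$$
Also $Z\operatorname{Op}(\theta)=Z+O(\mathcal S')$ by Lemma 4.2. The sharp Gårding inequality therefore yields
$$
\|Y[\psi a_k]\|\le\big(\sqrt{\rho^-}+o(1)\big)\|Z\|+C\mathcal S',\qquad\|Y[\psi a_j]\|\ge\big(\sqrt{\rho^+}-o(1)\big)\|Z\|-C\mathcal S'.
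$$
The second inequality and Gronwall's lemma give $\mathcal S'\lesssim\mathcal S$. Since $\rho^-<\rho^+$, (4.8) follows. ∎

### 4.4. Proof of Proposition 4.1 for homogeneous states

Now $\omega$ is constant. By (4.1), the Fourier modes of $\phi$ with $|\xi|>\epsilon^{-1/2}$ contribute $O(\mathcal W)$ to $Y[a]$, so we discard them. In the Fourier basis,
$$
\|Y[a]\|^2=(2\pi)^2\sum_\xi\epsilon^2\sum_{v\in\epsilon\mathbb Z^2}a(v)^2M_\xi(\xi\cdot v),
$$
where
$$
M_\xi(s)=\epsilon^{-2}\Big|\int_{t_1}^te^{i\tau(\omega/\epsilon+s+\epsilon|\xi|^2/2)}\hat\phi(\tau,\xi)\,d\tau\Big|^2\geq0.
$$
As a function of $v$, $M_\xi(\xi\cdot v)$ has frequencies of size at most $T\epsilon^{-1/2}$. By Poisson summation, the Riemann sums in $v$ can be replaced by integrals, with total error $O(\epsilon^\infty)\mathcal W^2$. The hypothesis on Radon transforms gives
$$
\int f_kM_\xi(\xi\cdot v)\,dv\le(1-c)\int f_jM_\xi(\xi\cdot v)\,dv
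$$
for every $\xi$. This proves (4.2), with a different $c$. ∎

## 5. Third step: the energy estimate

**Proposition 5.1.** *Suppose that (4.2) holds for all $j<k\le J$. If $m\le\epsilon^{5/3}$ on $[0,T']\subset[0,T]$, then $m\le Cm(0)$ on $[0,T']$, with $C$ independent of $\epsilon$ and $T'$.*

We use the indefinite energy
$$
\mathcal E=\sum_j\langle X_j,\mathcal L_jX_j\rangle+\tfrac12\|\nabla w\|_{L^2}^2.
$$
The maps $\mathcal L_j:E\to E^*$ are uniformly bounded, so $|\mathcal E|\lesssim m^2$. The solutions and sources in (3.1) are continuous in the energy norms. The computations below are justified by regularizing the data and sources in these linear equations.

### 5.1. Almost conservation

**Lemma 5.2.** $|\dot{\mathcal E}|\lesssim m^2$.

*Proof.* Substitute $\mathcal L_jX_j$ from (3.1). Since $\partial_t\mathcal L_j$ is a bounded operator,
$$
\frac d{dt}\langle X_j,\mathcal L_jX_j\rangle=-2\operatorname{Re}\langle\dot X_j,(w-w_{jj})K_j+\epsilon F_j\rangle+O(m^2).
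$$
By (3.2) and Lemma 3.2,
$$
\frac d{dt}\frac12\|\nabla w\|_{L^2}^2=2\operatorname{Re}\sum_j\langle\dot X_j,wK_j\rangle+O(m^2).
$$
The terms containing $wK_j$ cancel. The terms containing $F_j$ are $O(m^2)$, because $\epsilon\|\dot X_j\|_{E^*}\lesssim m$.

It remains to estimate $\operatorname{Re}\langle\dot X_j,w_{jj}K_j\rangle$. The number $\langle(w-w_{jj})K_j,w_{jj}K_j\rangle$ is real, so it does not contribute. Hence (3.1) gives
$$
|\operatorname{Re}\langle\dot X_j,w_{jj}K_j\rangle|\lesssim\epsilon^{-1}\|X_j\|\,\|\mathcal L_j(w_{jj}K_j)\|+m^2.
$$
Finally,
$$
\mathcal L_j(w_{jj}K_j)=w_{jj}\mathcal L_jK_j+[\tfrac12|p|^2,w_{jj}]K_j .
$$
Since $\mathcal L_jK_j=\epsilon\mathsf B$, this has norm $O(\epsilon\|w\|_{H^2})$. ∎

### 5.2. Coercivity along solutions

Fix $t_1$, and let $\mathcal R(t)=m(t_1)+\int_{t_1}^tm$.

**Lemma 5.3** (Coercivity). *For $t\in[t_1,t_1+\delta]\cap[0,T']$, we have $m^2\le C\mathcal E+C\mathcal R^2$.*

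*Proof.* **Step 1 (Quantities that the field does not drive).** Let $\varphi(t,y)$ be smooth. Let $\theta_0(v)\in C_c^\infty$ equal $1$ near the velocity supports of the symbols of all the $K_j$. We claim that
$$
\|\Lambda X_0\|+\|[p,X_j]\|+\|[\varphi,X_j]\|+\|X_j\,p\,(1-\theta_0(p))\|\lesssim\mathcal R.\tag{5.1}
$$
The first bound follows by differentiating $\langle X_0,(H+C)X_0\rangle$.

Each of the other three expressions has the form $\mathcal NX_j$, where $\mathcal N$ is linear and satisfies
$$
\|\mathcal NX\|\lesssim\|X\|_E,\qquad\big\|\big(i\epsilon\dot{\mathcal N}-[\mathcal L_j,\mathcal N]\big)X\big\|\lesssim\epsilon\|X\|_E,\qquad\|\mathcal N(u\,K_j)\|\lesssim\epsilon\|u\|_{H^1}.
$$
For the last property, note that
$$
[p,uK_j]=-i\epsilon\nabla_yu\,K_j+\epsilon u\mathsf B,\qquad[\varphi,K_j]=\epsilon\mathsf B,\qquad K_jp(1-\theta_0(p))=\epsilon\mathsf B.
$$
Applying $\mathcal N$ to (3.1) and using (2.5) proves (5.1). In particular,
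$$
m\lesssim\sum_j\big(\|X_j\|+\|\partial_zX_j\|\big)+\mathcal R.\tag{5.2}
$$

**Step 2 (Occupied subbands).** For $k\le J$, let $X_{kj}=\mathcal I_k^*X_j$. The operator $\mathcal I_k^*H-H_k\mathcal I_k^*$ comes only from $y$-derivatives of $\chi_k$, and it is $O(\epsilon)$ from $E$ to Hilbert–Schmidt operators. Therefore
$$
i\epsilon\partial_tX_{kj}=H_kX_{kj}-X_{kj}H_j+(w_{kj}-\delta_{kj}w_{jj})A_j+\epsilon F_{kj},\qquad\|F_{kj}\|\lesssim m.
$$
For $k=j$ the source vanishes, so $\|X_{jj}\|\lesssim\mathcal R$.

For $j<k$, use the notation of Section 4 with $\phi=w_{kj}$. Taking adjoints in the equation for $X_{jk}$, and commuting $A_k$ with $\phi$ by (2.1), we find
$$
X_{kj}=Y[a_j]+O(\mathcal R),\qquad X_{jk}^*=-Y[a_k]+O(\mathcal R).
$$
It follows that $\mathcal S\lesssim\mathcal R$. By (4.2), and by (5.1) with $\varphi=\sqrt\omega$,
$$
\|\sqrt\omega X_{jk}\|\le(1-c)\|\sqrt\omega X_{kj}\|+C\mathcal R.
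$$
Consequently, for some $c'>0$,
$$
\|\sqrt\omega X_{kj}\|^2-\|\sqrt\omega X_{jk}\|^2\ge c'\big(\|X_{kj}\|^2+\|X_{jk}\|^2\big)-C\mathcal R^2.\tag{5.3}
$$

**Step 3 (Summation).** We have
$$
\mathcal L_jX_j=(h-\lambda_j)X_j+[\lambda_j,X_j]+\tfrac12\big(p\cdot[p,X_j]+[p,X_j]\cdot p\big).
$$
By (5.1),
$$
\langle X_j,\mathcal L_jX_j\rangle=\langle X_j,(h-\lambda_j)X_j\rangle+O(m\mathcal R).
$$
Write $X_j=\sum_{k\le J}\mathcal I_kX_{kj}+X_j^>$. Then
$$
\sum_j\langle X_j,(h-\lambda_j)X_j\rangle=\sum_{j<k\le J}\big(\|\sqrt\omega X_{kj}\|^2-\|\sqrt\omega X_{jk}\|^2\big)+\sum_j\langle X_j^>,(h-\lambda_j)X_j^>\rangle .
$$
Since $\lambda_{J+1}-\lambda_J$ is bounded below, the last sum controls $\sum_j(\|X_j^>\|^2+\|\partial_zX_j^>\|^2)$.

Combining this with (5.3), the bound on $X_{jj}$ and (5.2), we get $m^2\le C(\mathcal E+m\mathcal R+\mathcal R^2)$. Young's inequality completes the proof. ∎

### 5.3. Proof of Proposition 5.1

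On $[t_1,t_1+\delta]\cap[0,T']$, Lemmas 5.2 and 5.3 give
$$
m(t)^2\lesssim m(t_1)^2+\int_{t_1}^tm^2.
$$
Hence $m(t)\lesssim m(t_1)$ there. We iterate this at most $T/\delta+1$ times. ∎

## 6. Construction of unstable solutions

Assume the hypotheses of Theorem 1.5(2). Write $f_\pm,\chi_\pm,P_\pm$ for the objects with index $j_\pm$, and put
$$
\omega=\lambda_{j_+}-\lambda_{j_-},\qquad \Xi=\chi_-\chi_+ .
$$
Define the measures $\mu_j=c_j\epsilon^2\sum_{v\in\epsilon\mathbb Z^2}f_j(v)\delta_v$, where $c_j=1+O(\epsilon^\infty)$ is chosen so that $\mu_j$ has mass $\rho_j$. Then $\bar\gamma=\sum_jc_jf_j(p)P_j$ is an exact stationary solution of (1.1), and $\|\bar\gamma-\Gamma_0^\epsilon\|_{\mathcal T}=O(\epsilon^\infty)$.

**Proposition 6.1** (Unstable solutions). *There are a unit vector $e$, a number $\zeta_0$ with $\operatorname{Im}\zeta_0>0$, and $c>0$ with the following property. For all small $\eta>0$ and $\epsilon>0$, equation (1.1) has a solution $\gamma\ge0$ on $(-\infty,0]$ such that*
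$$
\|\gamma(t)-\bar\gamma\|_{\mathcal T}\lesssim e^{ct\epsilon^{-1/3}}.
$$
*Moreover, for each $\varphi\in C_c^\infty(\mathbb R^2)$, as $\epsilon\to0$,*
$$
\epsilon^2\operatorname{tr}\big(\varphi(p)P_+\gamma(0)\big)=\int\varphi f_+\,dv+\eta^2\|\Xi\|_{L^2}^4\int\frac{\varphi\,(f_--f_+)}{|\zeta_0-e\cdot v|^2}\,dv+O(\eta^3)+o(1).\tag{6.1}
$$

### 6.1. The dispersion relation

The inequality $\mathscr Rf_+>\mathscr Rf_-$ holds on an open set of lines. So it holds on a line with unit normal $e=\xi_0/|\xi_0|$ for some $\xi_0\in\mathbb Z^2$. The function $g(s)=\mathscr R(f_--f_+)(\{e\cdot v=s\})$ is negative somewhere and has nonnegative integral. It therefore takes both signs. Let
$$
\mathcal G(\zeta)=\int\frac{f_--f_+}{\zeta-e\cdot v}\,dv,\qquad\operatorname{Im}\zeta>0.
$$
Since $\operatorname{Im}\mathcal G(s+i0)=-\pi g(s)$, the range of $\mathcal G$ meets both half-planes. The range is open and connected, so it contains a nonzero real number. Replacing $e$ by $-e$ replaces $\mathcal G(\zeta)$ by $-\overline{\mathcal G(-\bar\zeta)}$, so we may assume that this number is positive.

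Thus, for some $\beta>0$, the equation
$$
\|\Xi\|_{L^2}^2\,\mathcal G(\zeta)=\beta\tag{6.2}
$$
has a root. As $\mathcal G$ vanishes at infinity, we can choose a root $\zeta_0$ with maximal imaginary part.

Choose $n=n_\epsilon\in|\xi_0|\mathbb N$ with $\epsilon n^3\to\beta$, and put $\kappa=\epsilon n$. Then $\kappa$ is of order $\epsilon^{2/3}$.

### 6.2. Series of traveling waves

For $\zeta$ near $\zeta_0$, let
$$
A=e^{\,ine\cdot y-i(\omega+\kappa\zeta)t/\epsilon},\qquad|A|=e^{nt\operatorname{Im}\zeta}.
$$
For $|l|\le d$ with $l\equiv d\pmod 2$, put
$$
A^{l,d}=A^{(d+l)/2}\bar A^{(d-l)/2},\qquad \zeta_{l,d}=l\operatorname{Re}\zeta+id\operatorname{Im}\zeta.
$$
We call $l$ the *harmonic* and $d$ the *degree*. Consider series $\Psi=\sum\Psi_{l,d}(z)A^{l,d}$, with the norm
$$
|\Psi|_{\mathcal B}=\sum(1+|l|)\|\Psi_{l,d}\|_{H_0^1(0,1)}.
$$
Multiplication is bounded in this norm, and the series converge for $t\le0$.

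We look for a self-consistent potential $U+\kappa\phi$, where $\phi$ is a real series without constant term. The function
$$
\psi_{j,v}=e^{i(v\cdot y-(|v|^2/2+\lambda_j)t)/\epsilon}\,\Psi_{j,v},\qquad v\in\operatorname{supp}\mu_j,
$$
solves the corresponding Schrödinger equation if
$$
\Psi_{j,v}=\chi_j+\mathsf R(\phi\Psi_{j,v}).\tag{6.3}
$$
Here $\mathsf R=\mathsf R^{j,v}$ acts on the coefficient with indices $(l,d)$, $d\geq1$, by
$$
\mathsf R_{l,d}=\kappa\Big(\lambda_j+l\omega-h+\kappa(\zeta_{l,d}-l\,e\cdot v)-\tfrac12\kappa^2l^2\Big)^{-1}.
$$
By the spectral theorem, $\mathsf R_{l,d}$ has norm $O(1/d)$ on $H_0^1$. So (6.3) has a unique solution for small $\phi$.

The resulting density is
$$
\sum_j\int|\Psi_{j,v}|^2d\mu_j=\sum_j\rho_j\chi_j^2+\mathcal X\phi+\mathcal N(\phi).
$$
The linear part acts on each coefficient by
$$
\mathcal X_{l,d}=\sum_j\int\chi_j\big(\mathsf R_{l,d}+\mathsf R_{-l,d}^*\big)\chi_j\,d\mu_j,
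$$
where $\chi_j$ acts by multiplication. With $\Psi'=\Psi_{j,v}-\chi_j$ and $\Psi''=\mathsf R(\phi\Psi')$, the nonlinear part is
$$
\mathcal N(\phi)=\sum_j\int\big(2\operatorname{Re}\chi_j\Psi''+|\Psi'|^2\big)\,d\mu_j.
$$
Put $G_l=\kappa^{-1}(l^2n^2-\partial_z^2)^{-1}$. The Poisson equation becomes
$$
(1-G_l\mathcal X_{l,d})\phi_{l,d}=G_l\mathcal N_{l,d}\qquad(l\ne0),\tag{6.4}
$$
$$
(-\partial_z^2-\kappa^{-1}\mathcal X_{0,d})\phi_{0,d}=\kappa^{-1}\mathcal N_{0,d}.\tag{6.5}
$$

### 6.3. The linear part

**Lemma 6.2.** *There are $\zeta=\zeta_\epsilon\to\zeta_0$ and $\phi_\epsilon\to\Xi$ in $H_0^1$ such that $(1-G_1\mathcal X_{1,1})\phi_\epsilon=0$. For this $\zeta$ and all $d\ge2$, the operators on the left of (6.4) and (6.5) have inverses bounded on $H_0^1$, uniformly in $l,d,\epsilon$.*

*Proof.* For $l\neq0$, the operators $G_l$ are uniformly bounded on $H_0^1$, and $G_l\to(\beta l^2)^{-1}$ strongly. For fixed $l\ge1$ and $d$, the non-resonant spectral components of $\mathsf R_{\pm l,d}$ are $O(\kappa)$. So, in operator norm and locally uniformly in $\zeta$,
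$$
G_l\mathcal X_{l,d}\to\frac1{\beta l^2}\sum_{\lambda_k-\lambda_j=l\omega}\Big(\int\frac{f_j-f_k}{\zeta_{l,d}-l\,e\cdot v}\,dv\Big)|\chi_j\chi_k\rangle\langle\chi_j\chi_k|.\tag{6.6}
$$
The sum is finite. Negative $l$ follow by complex conjugation.

For $l=d=1$, condition (N) shows that
$$
G_1\mathcal X_{1,1}=\beta^{-1}\mathcal G(\zeta)|\Xi\rangle\langle\Xi|+E_\epsilon(\zeta),
$$
where $E_\epsilon$ is holomorphic in $\zeta$ and tends to zero. The vector $\phi_\epsilon=(1-E_\epsilon)^{-1}\Xi$ lies in the kernel when $\mathcal G(\zeta)\langle\Xi,\phi_\epsilon\rangle_{L^2}=\beta$. By Hurwitz's theorem and (6.2), this equation has a root $\zeta_\epsilon\to\zeta_0$.

Next let $l\ne0$ and $d\ge2$. The norm of $G_l\mathcal X_{l,d}$ is $O(1/d)$, so only finitely many pairs $(l,d)$ need attention. For these it suffices to show that $1$ is not an eigenvalue of the finite-rank limit (6.6).

- For $l=1$, this follows from the maximality of $\operatorname{Im}\zeta_0$.
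- For $l\ge2$, condition (N) shows that every nonzero coefficient in (6.6) has negative imaginary part. An eigenvector with eigenvalue $1$ is then orthogonal to the corresponding products $\chi_j\chi_k$, and hence is zero.

Finally, for $l=0$ and $u\in H_0^1$, the order of the densities gives
$$
-\kappa^{-1}\langle u,\mathcal X_{0,d}u\rangle_{L^2}=2\sum_{j<k}(\rho_j-\rho_k)\frac{(\lambda_k-\lambda_j)|u_{kj}|^2}{(\lambda_k-\lambda_j)^2+(\kappa d\operatorname{Im}\zeta)^2}\ge0.
$$
The Lax–Milgram theorem completes the proof. ∎

### 6.4. The nonlinear part

The remaining obstacle is the factor $\kappa^{-1}$ in (6.5). Define the *resonant part* $\Psi^{\rm res}$ of a series attached to the subband $j$ as its projection onto the following terms:

- all terms $\chi_jA^{0,d}$;
- in addition, the terms $\chi_+A^{1,d}$ if $j=j_-$;
- in addition, the terms $\chi_-A^{-1,d}$ if $j=j_+$.

Introduce the norms
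$$
|\Psi|_j=|\Psi^{\rm res}|_{\mathcal B}+\kappa^{-1}|\Psi-\Psi^{\rm res}|_{\mathcal B},\qquad|\phi|_*=|\phi_{|l|\le1}|_{\mathcal B}+\kappa^{-1}|\phi_{|l|\ge2}|_{\mathcal B}.
$$
Let $(\cdot)_0$ denote the zero harmonic, and let $\mathsf l$ multiply each coefficient by its harmonic $l$. Consider the real scalar series
$$
M=\sum_j\int\!\!\int_0^1\big((\mathsf l\Psi_{j,v})\overline{\Psi_{j,v}}\big)_0\,dz\,d\mu_j=\sum_dM_d|A|^d.
$$
The total momentum in the direction $e$ differs from its value for $\bar\gamma$ by $(2\pi)^2\kappa M$.

**Lemma 6.3.** *If $|\phi|_*$ is small, then $|\Psi'|_j\lesssim|\phi|_*$ and $|\Psi''|_j\lesssim|\phi|_*^2$. Moreover,*
$$
|\mathcal N(\phi)|_*+\kappa^{-1}\big|(\mathcal N(\phi))_0-M(\chi_+^2-\chi_-^2)\big|_{\mathcal B}\lesssim|\phi|_*^2.
$$

*Proof.* Up to an error $O(\kappa|\phi|_*|\Psi|_j)$, the product $\phi\Psi$ contains only harmonics $|l|\le2$. By (N), $\mathsf R$ is $O(\kappa)$ on the non-resonant components of these harmonics. Hence
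$$
|\mathsf R(\phi\Psi)|_j\lesssim|\phi|_*|\Psi|_j,
$$
which gives the bounds on $\Psi'$ and $\Psi''$.

Let $\Psi_1,\Psi_2$ be resonant for the same $j$. Then $\Psi_1\overline{\Psi_2}$ has only harmonics $|l|\le1$. Checking the three cases of $j$ shows that
$$
(\Psi_1\overline{\Psi_2})_0=\chi_j^2\int_0^1(\Psi_1\overline{\Psi_2})_0\,dz+(\chi_+^2-\chi_-^2)\int_0^1\big((\mathsf l\Psi_1)\overline{\Psi_2}\big)_0\,dz.
$$
For general $\Psi_1,\Psi_2$, both statements hold up to $O(\kappa|\Psi_1|_j|\Psi_2|_j)$.

Apply this to the pairs $(\Psi'',\chi_j)$, $(\chi_j,\Psi'')$ and $(\Psi',\Psi')$ that make up $\mathcal N$. The first statement gives the bound on $|\mathcal N|_*$. After integration in $\mu_j$ and summation, the coefficients of $\chi_+^2-\chi_-^2$ add up to $M$.

It remains to see that the coefficients of $\chi_j^2$ add up to zero. Conservation of $\|\psi_{j,v}\|_{L^2}$ gives $\int_0^1(|\Psi_{j,v}|^2)_0\,dz=1$. The part of this series that is linear in $\phi$ vanishes, because $\mathsf R_{0,d}\chi_j$ is an imaginary multiple of $\chi_j$. So the nonlinear part vanishes too. ∎

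### 6.5. Proof of Proposition 6.1

Start from the degree-one term $\phi^{(1)}=2\eta\operatorname{Re}(\phi_\epsilon A)$, which solves (6.4) for $d=1$. For $d\ge2$, solve (6.4) together with the following modification of (6.5):
$$
(-\partial_z^2-\kappa^{-1}\mathcal X_{0,d})\phi_{0,d}=\kappa^{-1}\big(\mathcal N_{0,d}-M_d(\chi_+^2-\chi_-^2)\big).\tag{6.7}
$$
The right-hand sides involve only coefficients of $\phi$ of degree less than $d$. The equations therefore determine a real formal series.

Let $\phi^{(d)}$ be its truncation at degree $d$. Lemmas 6.2 and 6.3 give
$$
|\phi^{(d+1)}-\phi^{(1)}|_*\le C|\phi^{(d)}|_*^2
$$
as long as $|\phi^{(d)}|_*$ is small. By induction, for small $\eta$ independent of $\epsilon$, the series converges, with
$$
|\phi|_*\lesssim\eta,\qquad|\phi-\phi^{(1)}|_*\lesssim\eta^2.
$$

We now show that $M=0$. Let $\rho=\sum_j\int|\Psi_{j,v}|^2d\mu_j$. By Ehrenfest's identity,
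$$
(2\pi)^2\dot M=-\int_\Omega\rho\,e\cdot\nabla_y\phi\,dx.
$$
Only nonzero harmonics contribute to this integral, and for them $\rho=-\kappa\Delta\phi$ by (6.4). The integral therefore vanishes. Since $M\to0$ as $t\to-\infty$, we get $M=0$.

Thus (6.7) coincides with (6.5), and
$$
\gamma=(2\pi)^{-2}\sum_j\sum_{v\in\epsilon\mathbb Z^2}c_jf_j(v)\,|\psi_{j,v}\rangle\langle\psi_{j,v}|
$$
solves (1.1) on $(-\infty,0]$. Every term of $\Psi'$ has degree at least one, so $\|\gamma(t)-\bar\gamma\|_{\mathcal T}\lesssim|A|$. This is the claimed exponential bound.

It remains to prove (6.1). Let $\Psi_l=\sum_d(\Psi_{j,v})_{l,d}$. Then
$$
\epsilon^2\operatorname{tr}\big(\varphi(p)P_+\gamma(0)\big)=\sum_j\int\sum_l\varphi(v+l\kappa e)\,|\langle\chi_+,\Psi_l\rangle_{L^2}|^2\,d\mu_j.
$$
By Lemma 6.3, the non-resonant components contribute $o(1)$. Put
$$
\tau(v)=\frac{\eta^2\|\Xi\|_{L^2}^4}{|\zeta_0-e\cdot v|^2}.
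$$
The degree-one terms in (6.3) give, up to $O(\eta^3)+o(1)$,
$$
|\langle\chi_+,\Psi_1\rangle_{L^2}|^2=\tau(v)\quad(j=j_-),\qquad|\langle\chi_-,\Psi_{-1}\rangle_{L^2}|^2=\tau(v)\quad(j=j_+).
$$
For $j=j_+$, conservation of the $L^2$ norm then gives $|\langle\chi_+,\Psi_0\rangle_{L^2}|^2=1-\tau(v)$, with the same error. Adding the two contributions proves (6.1). ∎

## 7. Validity and failure of the limit: proof of the main results

### 7.1. Proof of Theorem 1.3 and Theorem 1.5(1)

In both cases, Proposition 4.1 supplies (4.2). By Proposition 3.1, $m(0)\lesssim\epsilon^2$. By Proposition 5.1, $m\lesssim\epsilon^2$ on every interval $[0,T']$ on which $m\le\epsilon^{5/3}$. For small $\epsilon$, continuity then gives $m\lesssim\epsilon^2$ on all of $[0,T]$.

The bound on $U^\epsilon-U$ follows from (3.3). The factorization in Proposition 3.1 gives
$$
\Big\|\gamma^\epsilon-\sum_jK_jK_j^*\Big\|_{\mathcal T}\lesssim\epsilon^2.
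$$
Finally, $K_j=\mathcal I_jA_j+\epsilon\mathsf B$ and $A_j^2=\operatorname{Op}(f_j)+\epsilon\mathsf B$. In the second identity, $\langle p\rangle\mathsf B\langle p\rangle$ is the product of $\langle p\rangle\mathsf B\langle p\rangle^3$ and $\langle p\rangle^{-2}$, and both factors are bounded in $\|\cdot\|$. Hence
$$
\Big\|\sum_jK_jK_j^*-\Gamma_f\Big\|_{\mathcal T}\lesssim\epsilon.\qquad∎
$$

### 7.2. Proof of Theorem 1.5(2)

Since $\mathscr Rf_+>\mathscr Rf_-$ on some line, the open set $\{f_+>f_-\}$ is not empty. Choose a nonzero $\varphi\ge0$ supported in it. The coefficient of $\eta^2$ in (6.1) is then negative. Fix $\eta$ so small that this term dominates the $O(\eta^3)$ term.

Let $\gamma$ be the solution from Proposition 6.1, and set $\gamma^\epsilon(t)=\gamma(t-t_\epsilon)$. The equation is autonomous, so $\gamma^\epsilon$ solves (1.1) on $[0,t_\epsilon]$. The exponential bound gives the estimate at $t=0$, and (6.1) gives the strict inequality at $t=t_\epsilon$. ∎

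## References

1. S. Bachmann, S. Schraven, *Nonlinear adiabatic theorem for the Gross–Pitaevskii equation*, arXiv:2611.02231.
2. N. Ben Abdallah, F. Méhats, *On a Vlasov–Schrödinger–Poisson model*, Comm. Partial Differential Equations 29 (2004).
3. N. Ben Abdallah, F. Méhats, *Semiclassical analysis of the Schrödinger equation with a partially confining potential*, J. Math. Pures Appl. 84 (2005).
4. N. Ben Abdallah, F. Méhats, O. Pinaud, *Adiabatic approximation of the Schrödinger–Poisson system with a partial confinement*, SIAM J. Math. Anal. 36 (2005).
5. N. Ben Abdallah, F. Méhats, G. Quinio, *Global existence of classical solutions for a Vlasov–Schrödinger–Poisson system*, Indiana Univ. Math. J. 55 (2006).
6. J. Chong, L. Lafleche, C. Saffirio, *On the $L^2$ rate of convergence in the limit from the Hartree to the Vlasov–Poisson equation*, J. Éc. polytech. Math. 10 (2023).
7. C. Fermanian Kammerer, A. Joye, *A nonlinear quantum adiabatic approximation*, arXiv:1906.11069.
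8. Z. Gang, P. Grech, *An adiabatic theorem for the Gross–Pitaevskii equation*, arXiv:1508.02351.
9. D. Han-Kwan, M. Hauray, *Stability issues in the quasineutral limit of the one-dimensional Vlasov–Poisson equation*, arXiv:1311.6397.
10. D. Han-Kwan, F. Rousset, *Quasineutral limit for Vlasov–Poisson with Penrose stable data*, arXiv:1508.07600.
11. Y. Hong, S. Jin, *On steady states for the Vlasov–Schrödinger–Poisson system*, arXiv:2210.08686.
12. L. Lafleche, C. Saffirio, *Strong semiclassical limit from Hartree and Hartree–Fock to Vlasov–Poisson equation*, arXiv:2003.02926.
13. P.-L. Lions, T. Paul, *Sur les mesures de Wigner*, Rev. Mat. Iberoamericana 9 (1993).
14. G. Panati, H. Spohn, S. Teufel, *Space-adiabatic perturbation theory*, arXiv:math-ph/0201055.
15. R. Powers, E. Størmer, *Free states of the canonical anticommutation relations*, Comm. Math. Phys. 16 (1970).
16. C. Sparber, *Weakly nonlinear time-adiabatic theory*, arXiv:1411.0335.
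17. R. Z. Vitlina, A. V. Chaplik, *New branch of intersubband plasmons in a nonequilibrium two-layer system*, JETP Lett. 81 (2005), 621–624.
18. M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
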